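\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,left=2.1cm,right=2.1cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\usepackage[bf,small]{titlesec}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An asymptotically sharp bound for\\ connectivity keeping paths in $k$-strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A conjecture of Mader asserts that minimum semidegree $2k+m-1$ in a $k$-strong digraph $D$ forces a dipath $P$ of order $m$ for which $D-V(P)$ is $k$-strong.
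It holds for $k=1$ and fails in general, and for $k\ge2$ the known sufficient bounds are all at least $4m$.
We prove that minimum semidegree $m+O(k^{1/2}m^{7/8}+k^8)$ is sufficient.
Thus the conjecture is asymptotically true for every fixed $k$.
The same follows for a conjecture of Chu, Park, and Ryu on deleting the arcs of a dipath.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Chartrand, Kaugars, and Lick~\cite{CKL72}, some vertex can be deleted from any $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor$ without destroying $k$-connectivity.
If the minimum degree is at least $\lfloor 3k/2\rfloor+m-1$, then one can delete a path of order $m$, as shown by Mader~\cite{Mader10}, and even a copy of any given tree of order $m$, as shown by Liu and Ning~\cite{LN26} for $k\ge2$.

In a $k$-strong digraph $D$, minimum semidegree $\delta^0(D)\ge2k$ allows the deletion of one vertex~\cite{Mader91}.
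Mader expected that each further vertex of a dipath again costs one unit of degree.

\begin{conjecture}[Mader~\cite{Mader12}]\label{conj:mader}
For all positive integers $k$ and $m$, if $D$ is $k$-strong and $\delta^0(D)\ge 2k+m-1$, then $D-V(P)$ is $k$-strong for some dipath $P$ of order $m$.
\end{conjecture}

Following~\cite{LL26}, let $g_k(m)$ be the least lower bound on $\delta^0(D)$ that guarantees this conclusion.
Mader~\cite{Mader12} showed that $g_k(m)\ge2k+m-1$ and $g_1(m)\le2m$.
Chu, Park, and Ryu closed the gap for $k=1$.

\begin{theorem}[Chu, Park, and Ryu~{\cite[Theorem~1.3]{CPR26}}]\label{thm:cpr}
For every positive integer $m$, we have $g_1(m)=m+1$.
\end{theorem}

Lin and Liu~\cite{LL26} disproved Conjecture~\ref{conj:mader} by showing that $g_k(m)\ge2k+m+c$ for all integers $c\ge0$, $k\ge4c+7$, and $m\ge2c+4$.
They also proved that $g_k(m)\le2km$ for $k\ge2$ and that $g_k(m)\le m-2+\lfloor3k(m+1)/2\rfloor$ for $m\ge3$.
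Ma et al.\ obtained the linear bound $g_k(m)\le15k+33m-32$; see~\cite[Section~1.1]{LL26}.
For $k\ge2$, each of these upper bounds is at least $4m$.

We show that for every $k$ the correct coefficient of $m$ is $1$, as it is in Theorem~\ref{thm:cpr}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all positive integers $k$ and $m$.
If $D$ is a $k$-strong digraph with
\[
\delta^0(D)\ge m+C\bigl(k^{1/2}m^{7/8}+k^8\bigr),
\]
then $D-V(P)$ is $k$-strong for some dipath $P$ of order $m$.
In particular, $g_k(m)=(1+o(1))m$ for every fixed $k$ as $m\to\infty$.
\end{theorem}

The leading term is sharp by Mader's lower bound.
Using the bound of Ma et al.\ when $m<k^8$, we also get $g_k(m)=m+O(km^{7/8})$ for all $k$ and $m$.
We do not claim that the error term is optimal, and our proof does not decide whether $g_k(m)-m$ is bounded by a function of $k$ alone.

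The proof studies the separations that prevent a deletable dipath from being extended.
A backward depth-first search inside one such separation produces many others, whose sides have little overlap.
We move to one of them and repeat, discarding a short terminal segment of the dipath each time.
The dipath then stays within the last few regions visited, and a counting argument lets us steer away from any prescribed weighting of the vertices.
This is impossible when every vertex has weight $1$.

For arc-deletion, Chu, Park, and Ryu~\cite[Conjecture~1.4]{CPR26} conjectured that, when $m\ge2$, the condition $\delta^0(D)\ge\max\{k+1,m-1\}$ yields a dipath of order $m$ whose arcs can be deleted from a $k$-strong digraph $D$ without loss of $k$-strong connectivity.
They proved the case $k=1$, and Lin and Liu~\cite{LL26} proved the case $m=3$.
Theorem~\ref{thm:main} gives an asymptotic form for every fixed $k$.

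\begin{corollary}\label{cor:arc}
Under the hypotheses of Theorem~\ref{thm:main}, $D-A(P)$ is $k$-strong for some dipath $P$ of order $m$.
\end{corollary}

Section~\ref{sec:prelim} fixes the notation and gives two lemmas on separations.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:arc} in Section~\ref{sec:arc}.

\section{Notation and preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs, but they may have cycles of length two.
The \emph{minimum semidegree} $\delta^0(D)$ is the smallest indegree or outdegree in $D$.
For $X\subseteq V(D)$, let $N(X)$ be the set of vertices outside $X$ that receive an arc of $D$ from $X$.
In set operations we identify a dipath with its vertex set.
A dipath, and a terminal segment of a dipath, may be empty.

A \emph{separation} of a digraph is a partition $(A,S,B)$ of its vertex set with $A,B\ne\emptyset$ and with no arc from $A$ to $B$.
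Its \emph{order} is $|S|$.
A digraph is \emph{$k$-strong} if it has at least $k+1$ vertices and no separation of order less than $k$.
Adding a vertex with at least $k$ in-neighbors and at least $k$ out-neighbors to a $k$-strong digraph keeps it $k$-strong.

For $v\notin S$, a \emph{fan from $v$ to $S$} consists of one dipath from $v$ to each vertex of $S$, any two sharing only $v$.
A fan from $S$ to $v$ is defined symmetrically.
By Menger's theorem, both fans exist in a $k$-strong digraph when $|S|=k$.
If $(A,S,B)$ is a separation, then a fan from $a\in A$ to $S$ lies in $A\cup S$, and a fan from $S$ to $b\in B$ lies in $S\cup B$.

\begin{definition}
A \emph{cut} of a $k$-strong digraph $D$ is a quadruple $(A,S,B,W)$ in which $W$ is a dipath, $D-W$ is $k$-strong, and $(A,S,B)$ is a separation of $D-W$ of order $k$.
\end{definition}

Our first lemma compares cuts whose dipaths may differ.
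It is a directed relative of Claim~2 in the proof of~\cite[Theorem~2.1]{LN26}.

\begin{lemma}\label{lem:nest}
Let $(A,S,B,W)$ and $(A',S',B',W')$ be cuts such that $A\cup W$ contains $W'$ and meets $S'$.
If $B'\cap S=\emptyset$, then $B'\cup W'\subsetneq A\cup W$.
\end{lemma}

\begin{proof}
In $D-W$, every arc entering $B\cap B'$ has its tail in $S'\setminus(A\cup W)$.
This set has fewer than $k$ vertices and is disjoint from $A$.
Since $D-W$ is $k$-strong, $B\cap B'=\emptyset$.
Hence $B'\cup W'\subseteq(A\cup W)\setminus S'$.
\end{proof}

The second lemma is a standard uncrossing count.
A similar count appears in~\cite[Section~4]{LL26}, where a theorem of Mader on fragments is generalized.

\begin{lemma}\label{lem:count}
Let $D$ be $k$-strong, let $R$ be a set of $k$ vertices, and fix $n$ pairwise disjoint nonempty vertex sets, called \emph{atoms}.
Let $U$ be a union of atoms.
Call a vertex set \emph{regular} if it avoids $R$, meets some atom, and contains every atom that it meets.
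Then there is a set $E$ of at most $2kn$ arcs with heads in $U$ such that an arc of $E$ leaves every regular set $A$ with $|N(A)\setminus U|<k$.
\end{lemma}

\begin{proof}
Let $d_E(A)$ denote the number of arcs of $E$ leaving $A$.
Every regular set has $|N(A)|\ge k$.
We may therefore choose a minimal set $E$ of arcs with heads in $U$ such that $|N(A)\setminus U|+d_E(A)\ge k$ for all regular $A$.
Call a regular set \emph{tight} if equality holds.
Both summands are submodular functions of $A$.
So if two tight sets share an atom, then their intersection and union are tight, and every arc of $E$ leaving one of the two old sets leaves one of the two new sets.

By minimality, there is a list of $|E|$ tight sets such that each arc of $E$ leaves one of them.
Choose the list to maximize $\sum|I(A)|^2$, where $I(A)$ is the set of atoms in $A$.
Then any two of the sets $I(A)$ are nested or disjoint, so at most $2n$ different sets $I(A)$ occur.
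The union of all listed sets with a given $I(A)$ is tight.
An arc of $E$ leaving one of these sets also leaves their union, since its head lies in an atom not in $I(A)$.
Thus $|E|\le2kn$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $k$ and $m$, and put
\begin{gather*}
s=\bigl\lceil\max\{2,\,k^{1/2},\,(m/k^4)^{1/8}\}\bigr\rceil,\qquad
\tau=\lceil2m/s\rceil+k,\qquad
\lambda=\lceil m/s^2\rceil,\\
z=2400k^2s^4,\qquad
c_0=k^2+2z(k^2+1)(s^2+1),\qquad
c=c_0+2k+\lambda.
\end{gather*}
Then $\tau+cs=O(m/s+k^4s^7)=O(k^{1/2}m^{7/8}+k^8)$.
It is therefore enough to consider a $k$-strong digraph $D$ with
\begin{equation}\label{eq:degree}
\delta^0(D)\ge m+8\tau+4cs.
\end{equation}

A dipath $W$ of order at most $m$ is \emph{removable} if $D-W$ is $k$-strong.
Since $\delta^0(D)\ge m+k$, every subdipath of a removable dipath is removable.
For the whole section, we suppose for a contradiction that no removable dipath has order $m$, and we consider only cuts whose dipath is removable.

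If $W$ is removable and $xW$ is a dipath that is not removable, then there is a cut $(A,S,B,W)$ with $x\in S$.
Indeed, it suffices to add $x$ to the middle set of a separation of $D-W-x$ of order less than $k$.
As $D$ has a dipath of order $m$, it has at least one cut.

We first find a family of cuts in which dipaths need only be extended backwards.
The minimal choice over both directions resembles the one in~\cite[Section~4.2]{LL26}.

\begin{lemma}\label{lem:family}
After possibly reversing all arcs of $D$, there are a nonempty family $\mathcal F$ of cuts and a set $R$ of $k$ vertices with the following property.
Let $(A,S,B,W)\in\mathcal F$, and let $(A',S',B',W')$ be a cut with $W'\subseteq A\cup W$ and $S'\cap A\ne\emptyset$.
Then $B'\cap S\ne\emptyset$.
If moreover $A'\cap R=\emptyset$, then $(A',S',B',W')\in\mathcal F$.
\end{lemma}

\begin{proof}
For a cut $(A,S,B,W)$, call $A\cup W$ \emph{mixed} if it properly contains $B'\cup W'$ for some cut $(A',S',B',W')$.
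Likewise, call $B\cup W$ mixed if it properly contains $A'\cup W'$ for some such cut.
If no set is mixed, then by Lemma~\ref{lem:nest} we may take all cuts for $\mathcal F$ and any $k$ vertices for $R$.

Otherwise, let $\Omega$ be a smallest mixed set.
By reversal, we may assume that $\Omega=B^*\cup W^*$ is mixed in the second sense, where $(A^*,S^*,B^*,W^*)$ is a cut.
Let $R=S^*$, and let $\mathcal F$ consist of the cuts with $A\cup W\subsetneq\Omega$.
For these cuts $A\cup W$ is not mixed, so Lemma~\ref{lem:nest} gives the first assertion.
The second is Lemma~\ref{lem:nest} in the reverse digraph, applied to $\Omega$.
\end{proof}

Fix $\mathcal F$ and $R$ from now on.

\subsection{Searching inside a cut}

In this subsection, fix $(A^\circ,S^\circ,B^\circ,W^\circ)\in\mathcal F$.

\begin{definition}
A \emph{state} is a pair $(X,W)$ in which $\emptyset\ne X\subseteq A^\circ$ and $W$ is a removable dipath in $(A^\circ\cup W^\circ)\setminus X$.
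Its \emph{width} is $|N(X)\setminus W|$.
\end{definition}

We use three moves between states.
We may \emph{shrink} $X$ to a subset, \emph{pop} the initial vertex of $W$ by deleting it from $W$, or \emph{push} a vertex $x\in X$ by passing to $(X\setminus\{x\},xW)$.
We write $(X,W)\to_\beta(X',W')$ if a possibly empty sequence of moves leads from the first state to the second, and all states in it have width at most $\beta$.
A popped vertex never returns.
Hence $W'$ consists of a dipath in $X$ followed by the terminal segment $W\cap W'$ of $W$, and this segment is the dipath of some state in the sequence.

The next lemma finds a state beyond which newly pushed vertices are never needed to separate a set from the rest of $D$.

\begin{lemma}\label{lem:stable}
For every state $(X,W)$ of width at most $3\tau$, there are $\beta\le3\tau+cs$ and a state $(X_0,W_0)$ with $(X,W)\to_\beta(X_0,W_0)$ such that the following holds.
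Whenever $(X_0,W_0)\to_{\beta+c}(X',W')$, some nonempty $Y\subseteq X'$ satisfies
\[
|N(Y)\setminus(W_0\cap W')|\le\beta+2c+\tau.
\]
\end{lemma}

\begin{proof}
Put $\beta_i=3\tau+ic$ and $(X^0,W^0)=(X,W)$.
As long as the property fails for $(X^i,W^i)$ and $\beta_i$, let $(X^{i+1},W^{i+1})$ be a state witnessing the failure.
Suppose that $(X^n,W^n)$ is defined.
Put $T_i=W^i\cap W^{i+1}$ for $i<n$, and $T_n=W^n$.

For $1\le i\le n$, there is a state $(Y,T_i)$ of width at most $\beta_{i+1}$ with $Y\subseteq X^i$.
On the other hand, $|N(Y)\setminus T_{i-1}|>\beta_{i+1}+\tau$ by the choice of $(X^i,W^i)$.
Both $T_{i-1}$ and $T_i$ are terminal segments of $W^i$, so $|T_i|>|T_{i-1}|+\tau$.
Thus $n\tau<m$, and the construction stops with $n<s$.
\end{proof}

\begin{lemma}\label{lem:search}
Let $(X,W)$ be a state of width at most $3\tau$.
Then there is a list of $2z$ cuts $(A',S',B',W')$ in each of which $S'$ meets $X$ and $W'$ is a dipath in $X$ followed by a terminal segment of $W$, and such that no vertex lies in more than $k$ of the sets $A'$.
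\end{lemma}

\begin{proof}
Suppose not.
Take $\beta$ and $(X_0,W_0)$ from Lemma~\ref{lem:stable}.
We pass from $(X_t,W_t)$ to $(X_{t+1},W_{t+1})$ as follows.
If $W_t$ is nonempty and its initial vertex has no in-neighbor in $X_t$, pop that vertex.
Otherwise choose $x_t\in X_t$ such that $x_tW_t$ is a dipath, and push $x_t$ if this dipath is removable.
If it is not removable, choose a cut $(A_t,S_t,B_t,W_t)$ with $x_t\in S_t$ and, subject to this, with $|A_t|$ maximum.
Then put $W_{t+1}=W_t$ and
\[
X_{t+1}=
\begin{cases}
X_t\cap A_t,&\text{if }X_t\cap A_t\ne\emptyset\quad\text{(a \emph{trim} step)},\\
X_t\setminus\{x_t\},&\text{if }X_t\cap A_t=\emptyset\quad\text{(a \emph{skip} step)}.
\end{cases}
\]
By Lemma~\ref{lem:family}, every $B_t$ meets $S^\circ$.
The digraphs $G_t:=D-(X_t\cup W_t)$ increase with $t$.

Let $F_t=(N(X_t)\cap X_0)\setminus W_t$.
Then $F_0=\emptyset$ and $|F_{t+1}|\le|F_t|+k$.
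A popped vertex has no in-neighbor in any later $X_t$, so $(X_t,W_t)$ has width at most $\beta+|F_t|$.
While $|F_t|<c_0$, we thus have $|X_t|\ge2$ by~\eqref{eq:degree}, and the next step is possible.
Each step decreases $2|X_t|+|W_t|$, so there is a first time $\omega$ with $|F_\omega|\ge c_0$.
We stop there and put $F=F_\omega$.
All states so far have width at most $\beta+c_0+k$.

No vertex of $F$ lies on any $W_t$, as it would have been popped later.
For every trim step $t$ we have $X_\omega\subseteq A_t$, and hence
\begin{equation}\label{eq:F}
F\subseteq A_t\cup S_t.
\end{equation}
Call a vertex of $F$ \emph{permanent} if it lies in $A_t$ for every trim step $t$.

\begin{claim}\label{clm:permanent}
All but at most $k^2$ vertices of $F$ are permanent.
\end{claim}

\begin{proof}
Fix $b\in S^\circ$.
Let $I_t$ be the set of vertices of $F$ that lie in $S_{t'}$ for some trim step $t'<t$ with $b\in B_{t'}$.
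It suffices to show that $|I_\omega|\le k$.
We prove by induction that $|I_t|\le k$ and that $G_t$ has a fan from $I_t$ to $b$ whose dipaths meet $F$ only in their initial vertices.

Only a trim step $t$ with $b\in B_t$ needs attention.
Take a fan $\mathcal L$ from $S_t$ to $b$ in $D-W_t$.
It lies in $S_t\cup B_t\subseteq V(G_{t+1})$.
By~\eqref{eq:F}, each dipath of the old fan meets $S_t$.
Follow it to its first vertex in $S_t$, and continue along $\mathcal L$.
A vertex of $I_{t+1}\setminus I_t$ lies on no old dipath, so we may add the dipath of $\mathcal L$ starting there.
By~\eqref{eq:F}, the resulting fan is as required.
Its dipaths use distinct vertices of $S_t$, so $|I_{t+1}|\le k$.
\end{proof}

A permanent vertex was neither pushed nor removed in a trim step.
It is therefore $x_t$ for some skip step $t$.

\begin{claim}\label{clm:skip}
Among any $2z$ skip steps, there are two steps $t<t'$ with $x_t\in A_{t'}$.
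\end{claim}

\begin{proof}
Since the lemma is assumed to fail, some vertex $a$ lies in $A_t$ for $k+1$ of these steps, say $t_1<\dots<t_{k+1}$.
Suppose that the claim fails too.
We construct by induction on $j$ a fan from $a$ to $\{x_{t_1},\dots,x_{t_j}\}$ in $G_{t_j+1}$.

Put $t=t_j$, and take a fan $\mathcal L$ from $a$ to $S_t$ in $D-W_t$.
Each old dipath ends outside $A_t$, so its last vertex in $A_t\cup S_t$ lies in $S_t$.
Replace its part up to that vertex by the corresponding dipath of $\mathcal L$.
Since $x_t\in X_t$ is on no old dipath, we may add the dipath of $\mathcal L$ ending at $x_t$.
The new fan lies in $G_{t+1}$ because $A_t\cap X_t=\emptyset$.
Its $j$ dipaths use distinct vertices of $S_t$, which is impossible for $j=k+1$.
\end{proof}

\begin{claim}\label{clm:intervals}
There are $k^2+1$ pairwise disjoint time intervals $[u,v]$ such that, for each of them, $v$ is a skip step, $|W_u\setminus W_v|\le\lambda$, and $X_u\cap A_v$ contains a permanent vertex.
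\end{claim}

\begin{proof}
Order the permanent vertices by the time at which they are skipped.
By Claim~\ref{clm:permanent}, we can form $(k^2+1)(s^2+1)$ consecutive blocks of $2z$ of them.
By Claim~\ref{clm:skip}, some vertex of the $j$th block is skipped at a time $v_j$ for which $A_{v_j}$ contains an earlier vertex of that block.
Put $v_0=-1$, and choose $u_j\in(v_{j-1},v_j]$ with $|W_{u_j}|$ minimum.

Split the indices into $k^2+1$ runs of $s^2+1$ consecutive ones.
Since $s^2\lambda\ge m$, each run contains indices $j$ and $j+1$ with $|W_{u_{j+1}}|\ge|W_{u_j}|-\lambda$.
During $[u_j,v_{j+1}]$ the dipath never has fewer than $|W_{u_j}|-\lambda$ vertices.
Also, $X_{u_j}$ contains the whole $(j+1)$st block.
These intervals are as required.
\end{proof}

For each interval $[u,v]$ in Claim~\ref{clm:intervals}, fix a permanent vertex $p\in X_u\cap A_v$, and let $Y$ be the set of vertices reachable from $p$ in $D[X_u\cap A_v]$.
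Note that $Y\subseteq A_v\subseteq V(G_v)$.

\begin{claim}\label{clm:trim}
There is a trim step $t\in[u,v)$ with $Y\cap B_t\ne\emptyset$.
\end{claim}

\begin{proof}
We have $N(Y)\subseteq N(X_u)\cup S_v\cup W_v$.
Starting from $(X_u,W_u)$, pop the vertices of $W_u\setminus W_v$, push those of $W_v\setminus W_u$, and shrink to $Y$.
All widths involved are at most $(\beta+c_0+k)+\lambda+k$, so $(X_0,W_0)\to_{\beta+c}(Y,W_v)$.
Lemma~\ref{lem:stable} gives a nonempty $Y'\subseteq Y$ with $|N(Y')\setminus(W_0\cap W_v)|\le\beta+2c+\tau$.

Let $t$ be the last time at which $Z:=Y'\cap X_t$ is nonempty.
Then $u\le t<v$, and so $W_0\cap W_v\subseteq W_t$.
As $N(Z)\subseteq N(Y')\cup N(X_t)$, we get
\[
|N(Z)|\le m+(\beta+2c+\tau)+(\beta+c)\le\delta^0(D)-k.
\]
Hence $|Z|>k$.
All of $Z$ leaves $X_t$ in step $t$, so this is a trim step and $Z\subseteq S_t\cup B_t$.
Therefore $Z$ meets $B_t$.
\end{proof}

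Since every $B_t$ meets $S^\circ$, there are $k+1$ intervals whose trim steps have a common vertex $b$ in their sets $B_t$.
Denote their data by $u_i,t_i,v_i,p_i,Y_i$ for $1\le i\le k+1$, in order of time.
Put $P_i=\{p_1,\dots,p_i\}$.
As $P_{k+1}\subseteq A_{t_1}$, no arc goes from $P_{k+1}$ to $b$.
Let $\rho_0=0$, and let $\rho_i$ be the maximum number of dipaths from $P_i$ to $b$ in $G_{v_i}$ that are pairwise disjoint outside $P_i\cup\{b\}$.

\begin{claim}\label{clm:rank}
$\rho_i>\rho_{i-1}$ for $1\le i\le k$.
\end{claim}

\begin{proof}
Otherwise, by Menger's theorem, $G_{v_i}$ has a separation $(A',S',B')$ of order at most $\rho_{i-1}$ with $P_i\subseteq A'$ and $b\in B'$.
Let $\mathcal P$ be a family of dipaths attaining $\rho_{i-1}$.
These dipaths avoid $X_{u_i}\cup W_{u_i}$, and $S'$ consists of exactly one vertex from each of them.
Thus $S'\cap Y_i=\emptyset$, and so $Y_i\subseteq A'$.

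Write $t=t_i$, and put
\[
B''=B_t\cap B',\qquad S''=(S_t\setminus A')\cup(S'\cap B_t),\qquad A''=V(D-W_t)\setminus(S''\cup B'').
\]
Since $S_t\cup B_t\subseteq V(G_{v_i})$, every arc of $D-W_t$ entering $B''$ has its tail in $S''$.
Moreover, $b\in B''$ and $A''\supseteq A_t\cup(Y_i\cap B_t)\supsetneq A_t$.
So $(A'',S'',B'')$ is a separation of $D-W_t$.

A dipath of $\mathcal P$ starts in $A_t$.
If its vertex in $S'$ lies in $B_t$, then it meets $S_t$ earlier, at a vertex of $A'$ other than $x_t$.
Hence $|S'\cap B_t|\le|(S_t\setminus\{x_t\})\cap A'|$.
It follows that $|S''|\le k$, with strict inequality if $x_t\in A'$.
As $D-W_t$ is $k$-strong, we have $|S''|=k$ and $x_t\in S''$.
This contradicts the maximality of $|A_t|$.
\end{proof}

Thus $\rho_k\ge k$.
But for $t=t_{k+1}$, every dipath from $P_k$ to $b$ in $G_{v_k}$ meets $S_t\setminus\{x_t\}$, which consists of $k-1$ vertices outside $P_k\cup\{b\}$.
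This contradiction proves the lemma.
\end{proof}

\subsection{Cores and weights}

\begin{definition}
A \emph{core} is a pair $(Q,H)$ with $\emptyset\ne Q\subseteq H\subseteq V(D)$ such that $D[Q]$ is strongly connected, $|N(Q)|\le2s\tau$, and $|N(Q')\cap H|\ge\tau$ for every nonempty $Q'\subseteq Q$.
\end{definition}

We assign a core to each cut $(A,S,B,W)\in\mathcal F$.
Choose a minimal nonempty $Q\subseteq A$ with $|N(Q)\cap A|\le\tau$, and let $H=A$.
Then $|N(Q)|\le m+k+\tau\le2s\tau$, and $|Q|\ge2$ by~\eqref{eq:degree}.
Deleting a vertex from $Q$ increases $|N(Q)\cap A|$ by at most one, so minimality gives $|N(Q)\cap A|=\tau$.
It also shows that a strong component of $D[Q]$ with no arc to the rest of $Q$ is all of $Q$.
Thus $(Q,H)$ is a core.

If $(Q,H)$ and $(Q',H')$ are cores, then $N(Q\cap Q')\cap H\subseteq(N(Q')\cap H)\cup(N(Q)\cap Q')$.
Therefore
\begin{equation}\label{eq:overlap}
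|N(Q')\cap H|+|N(Q)\cap H'|\ge\tau\qquad\text{whenever }Q\cap Q'\ne\emptyset.
\end{equation}

A \emph{weighting} is a function $\psi\colon V(D)\to[0,\infty)$.
We write $\psi(X)=\sum_{v\in X}\psi(v)$ and $\|\psi\|=\psi(V(D))$.
A \emph{system} is a nonempty set $\Sigma$ of at most $2s$ cores.
Let $Q_\Sigma$, $H_\Sigma$, and $N_\Sigma$ be the unions of $Q$, $H$, and $N(Q)$, respectively, over $(Q,H)\in\Sigma$.
We call $\Sigma$ \emph{$\psi$-heavy} if there is a list of $z$ sets $A\subseteq V(D)\setminus R$, each satisfying
\[
\psi(A)\ge1\qquad\text{and}\qquad|N(A)\setminus Q_\Sigma|<k,
\]
such that no vertex lies in more than $k$ of them.

\begin{lemma}\label{lem:net}
For every weighting $\psi$, there is a weighting $\phi$ with $\|\phi\|\le\|\psi\|/(4s)$ such that every $\psi$-heavy system contains a core $(Q,H)$ with $\phi(H)\ge1$.
\end{lemma}

\begin{proof}
Assign reals $y_\Sigma\ge0$ to the $\psi$-heavy systems so that $\sum_{\Sigma:\,v\in H_\Sigma}y_\Sigma\le1$ for each vertex $v$ and $\mu:=\sum y_\Sigma$ is maximum.
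By linear programming duality, some weighting of total weight $\mu$ gives weight at least $1$ to $H_\Sigma$ for every $\psi$-heavy $\Sigma$.
Let $\phi$ be $2s$ times this weighting.
It remains to show that $\mu\le\|\psi\|/(8s^2)$.

Let $d_\Sigma$ be the sum of $y_{\Sigma'}$ over all $\Sigma'$ with $Q_{\Sigma'}\cap Q_\Sigma\ne\emptyset$.
By~\eqref{eq:overlap},
\begin{equation}\label{eq:conflict}
\sum_\Sigma y_\Sigma d_\Sigma
\le\frac2\tau\sum_{\Sigma,\Sigma'}y_\Sigma y_{\Sigma'}|N_\Sigma\cap H_{\Sigma'}|
\le\frac2\tau\sum_\Sigma y_\Sigma|N_\Sigma|\le8s^2\mu.
\end{equation}

Put $\pi=1/(18s^2)$.
Select each $\Sigma$ with probability $\pi y_\Sigma$, and put each vertex $v$ into a set $T$ with probability $1-e^{-\psi(v)}$, all independently.
\emph{Keep} a selected system $\Sigma$ if $Q_\Sigma\cap Q_{\Sigma'}=\emptyset$ for every other selected $\Sigma'$.
Let $U$ be the union of $Q_\Sigma$ over the kept systems.
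For each $\Sigma$, fix a list $A_\Sigma^1,\dots,A_\Sigma^z$ showing that it is $\psi$-heavy.
Call $(\Sigma,j)$ \emph{good} if $\Sigma$ is kept, $A_\Sigma^j\setminus Q_\Sigma$ meets $T$, and $N(A_\Sigma^j)\setminus Q_\Sigma$ avoids $U$.
Let $g$ be the expected number of good pairs.

For an upper bound on $g$, take as atoms the strong components of $D[Q_\Sigma]$ for the kept $\Sigma$, and the single vertices of $T\setminus U$.
Each system contributes at most $2s$ atoms.
Let $E$ be given by Lemma~\ref{lem:count}.
If $(\Sigma,j)$ is good, then $A:=A_\Sigma^j\setminus Q_\Sigma$ satisfies $N(A)\cap U\subseteq Q_\Sigma$ and $|N(A)\setminus U|<k$.
As the atoms are strongly connected, $A$ is regular.
So some arc of $E$ goes from $A_\Sigma^j$ to $Q_\Sigma$.
The head of this arc determines $\Sigma$, and its tail then leaves at most $k$ choices for $j$.
There are thus at most $k|E|$ good pairs, and
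\begin{equation}\label{eq:upper}
g\le2k^2\bigl(\|\psi\|+2s\pi\mu\bigr).
\end{equation}

For a lower bound, note that $T$ meets $A_\Sigma^j\setminus Q_\Sigma$ with probability at least $\frac12(1-\psi(A_\Sigma^j\cap Q_\Sigma))$, because $1-e^{-a}\ge\frac12\min\{1,a\}$ for $a\ge0$.
Given that $\Sigma$ is selected, the other two conditions hold with probability at least $1-\pi d_\Sigma-\pi k$, independently of $T$.
Hence $(\Sigma,j)$ is good with probability at least
\[
\tfrac12\pi y_\Sigma\bigl(1-\pi d_\Sigma-\pi k-\psi(A_\Sigma^j\cap Q_\Sigma)\bigr).
\]
We have $\sum_{\Sigma,j}y_\Sigma\psi(A_\Sigma^j\cap Q_\Sigma)\le k\sum_\Sigma y_\Sigma\psi(Q_\Sigma)\le k\|\psi\|$.
Together with~\eqref{eq:conflict} and $k\le s^2$, this gives $g\ge\frac\pi2(z\mu/2-k\|\psi\|)$.
Comparing with~\eqref{eq:upper}, we obtain
\[
z\mu/2-k\|\psi\|\le72k^2s^2\|\psi\|+8k^2s\mu.
\]
Since $8k^2s\le z/4$, it follows that $\mu\le292k^2s^2\|\psi\|/z\le\|\psi\|/(8s^2)$.
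\end{proof}

\subsection{Moving between cuts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(A,S,B,W)\in\mathcal F$ have core $(Q,H)$.
Let $W^-$ be obtained from $W$ by deleting its last $\tau$ vertices, or all its vertices if it has fewer.
A \emph{successor} of this cut is a cut $(A',S',B',W')\in\mathcal F$ such that $A'\cap R=\emptyset$, $S'$ meets $Q$, and $W'$ is a dipath in $Q$ followed by a terminal segment of $W^-$.

The state $(Q,W^-)$ has width at most $k+2\tau\le3\tau$, so Lemma~\ref{lem:search} applies to it.
At most $k^2$ of the resulting $2z$ sets $A'$ meet $R$.
By Lemma~\ref{lem:family}, the other cuts belong to $\mathcal F$.
Thus every cut in $\mathcal F$ has a list of $z$ successors such that no vertex lies in more than $k$ of their sets $A'$.

Consider cuts $(A_j,S_j,B_j,W_j)\in\mathcal F$ with cores $(Q_j,H_j)$ for $0\le j\le s$, each cut after the first being a successor of the previous one.
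By induction on $j\ge1$, all of $W_j$ lies in $Q_1\cup\dots\cup Q_{j-1}$, except for a terminal segment of order at most $\max\{0,m-(j-1)\tau\}$.
Since $(s-1)\tau\ge m$, we get
\begin{equation}\label{eq:flush}
W_s\subseteq Q_1\cup\dots\cup Q_{s-1}.
\end{equation}

\begin{claim}\label{clm:light}
For every weighting $\psi$, there are a cut $(A,S,B,W)\in\mathcal F$ and a system $\Sigma$ of at most $s$ cores such that $W\subseteq Q_\Sigma$, $\psi(A)<1$, and $\psi(H)<1$ for all $(Q,H)\in\Sigma$.
\end{claim}

\begin{proof}
We use induction on the least integer $n\ge0$ with $\|\psi\|<2^n$.
If $n=0$, start from any cut in $\mathcal F$, pass to a successor $s$ times, and apply~\eqref{eq:flush}.

Let $n\ge1$, and put $\psi_s=\psi$.
For $j=s,\dots,1$, let $\phi_j$ be the weighting that Lemma~\ref{lem:net} gives for $\psi_j$, and put $\psi_{j-1}=\psi_j+\phi_j$.
Then $\phi:=\phi_1+\dots+\phi_s$ satisfies
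\[
\|\phi\|\le\Bigl(\Bigl(1+\frac1{4s}\Bigr)^s-1\Bigr)\|\psi\|\le\frac12\|\psi\|.
\]
Let $(A_0,S_0,B_0,W_0)$ and $\Sigma_0$ be given by the induction hypothesis for $\phi$.

For $j=1,\dots,s$, we find a successor $(A_j,S_j,B_j,W_j)$ of the previous cut with $\psi_j(A_j)<1$.
Suppose that the cuts with indices $i<j$ have been found, and let $(Q_i,H_i)$ be their cores, so that $H_i=A_i$.
Let $\Sigma_j$ be the system obtained by adding these $j$ cores to $\Sigma_0$.
We have $\phi_j\le\phi$, and $\phi_j\le\psi_i$ for $1\le i<j$.
Hence $\phi_j(H)<1$ for every $(Q,H)\in\Sigma_j$, and so $\Sigma_j$ is not $\psi_j$-heavy.

For every successor $(A',S',B',W')$ of the cut with index $j-1$, the set $Q_{\Sigma_j}$ contains $W'$ and a vertex of $S'$.
Thus $|N(A')\setminus Q_{\Sigma_j}|<k$.
Since $\Sigma_j$ is not $\psi_j$-heavy, one of the $z$ listed successors has $\psi_j(A')<1$, and we choose it.

Finally, $\psi\le\psi_j$ for all $j$.
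By~\eqref{eq:flush}, the cut with index $s$ and the cores with indices $1,\dots,s-1$ satisfy the claim for $\psi$.
\end{proof}

Apply Claim~\ref{clm:light} with $\psi(v)=1$ for every vertex $v$.
It gives a cut with $A=\emptyset$, which is impossible.
Hence $D$ has a removable dipath of order $m$.
\end{proof}

\section{Deleting the arcs of a dipath}\label{sec:arc}

We pass from vertices to arcs as in~\cite[Proposition~4.1]{CPR26}.

\begin{proof}[Proof of Corollary~\ref{cor:arc}]
Let $P$ be the dipath given by Theorem~\ref{thm:main}.
Then $D-V(P)$ is a $k$-strong subdigraph of $D-A(P)$.
Since $\delta^0(D)\ge m+k$, each vertex of $P$ has at least $k$ in-neighbors and at least $k$ out-neighbors outside $V(P)$, and none of the corresponding arcs belongs to $P$.
Adding the vertices of $P$ back one at a time shows that $D-A(P)$ is $k$-strong.
\end{proof}

\end{document}
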